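\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Om}[2]{\overline{\Omega}_{#1}\pv{#2}}
\newcommand{\Gnil}{\mathsf{G}_{nil}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title[Complete tameness of pseudovarieties of nilpotent groups]{Nilpotent groups of bounded class are completely tame, those of bounded derived length are not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudovariety of all finite nilpotent groups is known to be tame, and to fail complete tameness for the signature that makes it tame. We study complete tameness for arbitrary signatures. We prove that a pseudovariety of nilpotent groups of bounded derived length, defined by finitely many laws, is completely tame if and only if it satisfies a nontrivial semigroup identity. If it satisfies none, then solvability of equations modulo it is undecidable. For the pseudovariety of all finite nilpotent groups the question remains open, but we show that a positive answer would give an algorithm for exponential equations over the $p$-adic integers.
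\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudovariety} is a class of finite semigroups closed under subsemigroups, homomorphic images and finite direct products. The usual operators on pseudovarieties may destroy decidability of membership, and Almeida and Steinberg \cite{AS} proposed \emph{tameness} as a stronger property that behaves better. It asks that a solvable system of equations with rational constraints have a solution in a countable algebra of terms with decidable word problem. Originally only the systems associated with finite directed graphs were considered, as in the theorem of Ash \cite{Ash}. A pseudovariety is \emph{completely tame} if the property holds for all finite systems \cite{ACZ}.

Several pseudovarieties of groups are tame, among them the pseudovariety $\pv{G}_p$ of finite $p$-groups \cite{Al02} and the pseudovariety $\Gnil$ of finite nilpotent groups \cite{Ali1}. Much less is known about complete tameness. Apart from the locally finite ones, the only examples among groups that we know are abelian \cite{AD,Ali2}. The negative results in the literature concern one signature at a time. For instance, Alibabaei \cite{Ali1} uses an equation of Coulbois and Kh\'elif \cite{CK} to show that $\Gnil$ is not completely reducible for her signature, and this does not exclude that a larger signature works.

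In this paper we find the exact boundary of complete tameness among pseudovarieties of nilpotent groups of bounded derived length defined by finitely many laws. Such a pseudovariety is completely tame if and only if it satisfies a nontrivial semigroup identity. In particular, the finite nilpotent groups of class at most $c$ form a completely tame pseudovariety. For $d\ge2$, the finite nilpotent groups of derived length at most $d$ form a pseudovariety that is not completely tame for any signature.

In Section 3, we prove the positive half. It needs no bound on the derived length, and a single signature serves for all the pseudovarieties concerned. The main tool is a decidability theorem of Ax \cite{Ax}. In contrast, equations in discrete free nilpotent groups are undecidable in general \cite{Rom}.

In Section 4, we prove the negative half by simulating counter machines, a device brought into solvable groups by Kharlampovich \cite{Kh}. Undecidability of equations in discrete solvable groups is usually derived from Hilbert's tenth problem (see \cite{KM}), an approach that does not pass to profinite completions. Our main step is to find equations that give access to a metabelian quotient of a relatively free pro-$p$ group, whatever its other laws may be.

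We do not decide whether $\Gnil$ itself is completely tame. In the last section, we show that a positive answer, for $\Gnil$ or for $\pv{G}_p$, would give an algorithm for exponential equations over the $p$-adic integers. The only such algorithm known to us depends on a $p$-adic form of Schanuel's conjecture \cite{Mar}.

\section{Preliminaries}

We refer to \cite{Al94,AS} for background. Homomorphisms between profinite semigroups are continuous, and commutator subgroups of profinite groups are taken to be closed. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a group $G$, the subgroup generated by the $e$-th powers is denoted by $G^e$. For a pro-$p$ group $G$, the Frattini subgroup is denoted by $\Phi(G)$.

Let $\pv{S}$ be the pseudovariety of all finite semigroups. For a pseudovariety $\pv{V}$ and a finite alphabet $A$, we denote by $\Om{A}{V}$ the free pro-$\pv{V}$ semigroup on $A$. The elements of $\Om{A}{S}$ are called \emph{pseudowords}, and $Cl(L)$ is the closure in $\Om{A}{S}$ of a language $L\subseteq A^+$. If $\pv{H}\subseteq\Gnil$, we put $\pv{H}_p=\pv{H}\cap\pv{G}_p$. Then
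\[
\Om{A}{H}=\prod_p\Om{A}{H}_p,
\]
and we write $w_p$ for the $p$-component of $w\in\Om{A}{H}$.

An \emph{implicit signature} $\sigma$ is a set of pseudowords containing multiplication. It is \emph{highly computable} if it is recursively enumerable and its operations can be evaluated algorithmically in finite semigroups. The \emph{word problem} in $\Omega^\sigma_A\pv{V}$ asks whether two $\sigma$-terms over $A$ are equal in $\Om{A}{V}$.

A \emph{$\sigma$-system} consists of a finite alphabet $A$, a finite set $X$ of variables, finitely many equations between $\sigma$-terms over $X\cup A$, and a rational \emph{constraint} $L_x\subseteq A^+$ for each $x\in X$. Parameters are thus allowed, in the form of $\sigma$-terms over $A$. A \emph{solution modulo $\pv{V}$} assigns to each $x$ a pseudoword in $Cl(L_x)$, in such a way that the equations hold in $\Om{A}{V}$. If the equations involve only multiplication, we speak of a \emph{word system}.

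The pseudovariety $\pv{V}$ is \emph{completely $\sigma$-reducible} if every $\sigma$-system that has a solution modulo $\pv{V}$ has one consisting of $\sigma$-terms. It is \emph{completely $\sigma$-tame} if, in addition, $\sigma$ is highly computable, $\pv{V}$ is recursively enumerable, and the word problem in $\Omega^\sigma_A\pv{V}$ is decidable. It is \emph{completely tame} if this holds for some $\sigma$. The following observation goes back to \cite{AS}.

\begin{lemma}\label{dec}
If $\pv{V}$ is completely tame, then it is decidable whether a word system has a solution modulo $\pv{V}$.
\end{lemma}

\begin{proof}
We can test whether an assignment of $\sigma$-terms is a solution. The constraints are checked in syntactic semigroups, and the equations by means of the word problem. So the solvable systems can be enumerated. By compactness, an unsolvable system is already unsolvable modulo some $A$-generated member of $\pv{V}$. So the unsolvable systems can be enumerated too.
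\end{proof}

Modulo a pseudovariety of groups $\pv{H}$, we may regard the variables as ranging over $\Om{A}{H}$, and a word system may use inverses. Indeed, $x^{-1}$ is a new variable $\bar x$ subject to $x\bar xx=x$, and $w=1$ may be written as $wa=a$. For $C\subseteq A$, the constraint $C^+$ restricts a variable to the closed subgroup $\Om{C}{H}$.

We also use the following standard fact \cite[\S1.2]{Segal}. If a pronilpotent group $G$ is topologically generated by $g_1,\dots,g_m$ and $N$ is a closed normal subgroup, then
\begin{equation}\label{width}
[N,G]=\{[x_1,g_1]\cdots[x_m,g_m] : x_i\in N\}.
\end{equation}
Consequently, for $\pv{H}\subseteq\Gnil$, a word system can require that a variable lie in the commutator subgroup of $\Om{C}{H}$, or in the third term of its lower central series.

Let $W_{p,n}=C_p\wr C_{p^n}$ be the wreath product of cyclic groups of orders $p$ and $p^n$. We rely on the following results.
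\begin{itemize}
\item (Ax \cite{Ax}) It is decidable whether a first-order sentence in the language of rings holds in $\Z_p$ for every prime $p$.
\item (Burns and Medvedev \cite{BM}) Suppose that a group law fails in $C_p\wr\Z$ for every prime $p$. Then there are $c$ and $e$ such that $G^e$ is nilpotent of class at most $c$ for every finite group $G$ satisfying the law.
\item (Zelmanov \cite{Zel}) Finite $p$-groups with a given number of generators and a given exponent have bounded order.
\item (Shalev \cite{Shalev}) If, for some $n$, the group $W_{p,n}$ is not a section of a finitely generated pro-$p$ group $G$, then $G$ has finite rank. In particular, every closed subgroup of $G$ is finitely generated.
\item (Minsky \cite{Min}) The set of deterministic two-counter machines that never halt, when started with both counters at zero, is not recursively enumerable.
\end{itemize}

We can now state our results. We say that $\pv{H}\subseteq\Gnil$ is \emph{defined by finitely many laws} if it consists of all finite nilpotent groups satisfying some finite set of group laws.

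\begin{theorem}\label{pos}
There is an implicit signature $\sigma$, consisting of multiplication and unary operations, with the following property. Let $\pv{H}\subseteq\Gnil$ be defined by finitely many laws, and suppose that for every prime $p$ there is $n$ with $W_{p,n}\notin\pv{H}$. Then $\pv{H}$ is completely $\sigma$-tame.
\end{theorem}

\begin{theorem}\label{neg}
Let $\pv{H}\subseteq\Gnil$ be any pseudovariety and let $p$ be a prime. Suppose that $W_{p,n}\in\pv{H}$ for all $n$, and that there are $d$ and $e$ such that $G^e$ has derived length at most $d$ for every $G\in\pv{H}_p$. Then the set of word systems that have a solution modulo $\pv{H}$ is not recursively enumerable. In particular, $\pv{H}$ is not completely tame.
\end{theorem}

\begin{theorem}\label{main}
Let $\pv{H}\subseteq\Gnil$ be defined by finitely many laws. Suppose that the groups in $\pv{H}$ have bounded derived length or, more generally, that their subgroups $G^e$ do for some fixed $e$. The following conditions are equivalent:
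\begin{enumerate}
\item $\pv{H}$ is completely tame;
\item it is decidable whether a word system has a solution modulo $\pv{H}$;
\item for every prime $p$ there is $n$ with $W_{p,n}\notin\pv{H}$;
\item $\pv{H}$ satisfies a nontrivial semigroup identity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{exp}
Let $\pv{G}_p\subseteq\pv{H}\subseteq\Gnil$. If $\pv{H}$ is completely tame, then it is decidable whether a finite system of equations
\[
f_j\bigl(\lambda_1,\dots,\lambda_n,(1+p)^{\lambda_1},\dots,(1+p)^{\lambda_n}\bigr)=0,
\]
where the $f_j$ are polynomials with integer coefficients, has a solution in $\Z_p^n$.
\end{theorem}

\section{Pseudovarieties that omit wreath products are completely tame}

\subsection{The signature \texorpdfstring{$\sigma$}{sigma}}

For $\lambda\in\Zh=\prod_p\Z_p$, let $x^\lambda$ be the pseudoword $\lim x^{n_k}$, where the positive integers $n_k$ tend to infinity and converge to $\lambda$ in $\Zh$. Thus $x^{-1}$ stands for $x^{\omega-1}$. Our signature will consist of countably many such powers, chosen as in Henkin's construction of a model.

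A formula $\varphi(\xi_1,\dots,\xi_n)$ in the language of rings defines a set $\varphi(\Z_p)\subseteq\Z_p^n$ for each prime $p$. We say that $\varphi$ is \emph{closed} if all these sets are closed in the $p$-adic topology, and we put
\[
[\varphi]=\prod_p\varphi(\Z_p)\subseteq\Zh^n .
\]
A conjunction of closed formulas is closed. Every congruence class modulo a positive integer has the form $[\varphi]$ with $\varphi$ closed. The $p$-adic topology is defined by divisibility, so closedness of $\varphi(\Z_p)$ is a first-order property. By Ax's theorem, we can therefore decide whether $\varphi$ is closed and whether $[\varphi]$ is nonempty.

\begin{proposition}\label{henkin}
There is a sequence $\lambda_1,\lambda_2,\dots$ in $\Zh$ with the following properties.
\begin{enumerate}
\item Given a closed formula $\varphi(\xi_1,\dots,\xi_n)$, it is decidable whether $(\lambda_1,\dots,\lambda_n)\in[\varphi]$.
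\item Let $\varphi(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_m)$ be closed. If $(\lambda_1,\dots,\lambda_n,\mu)\in[\varphi]$ for some $\mu\in\Zh^m$, then this holds for some $\mu$ whose coordinates are terms of the sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate effectively all closed formulas, each with a division of its variables into $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_m$, where $m\ge0$. We treat them in turn. At each stage we keep a closed formula $\psi(\xi_1,\dots,\xi_N)$ with $[\psi]\ne\emptyset$, starting with a tautology.

To treat $\varphi$, first increase $N$ so that $N\ge n$, and form
\[
\psi'=\psi\wedge\varphi(\xi_1,\dots,\xi_n,\xi_{N+1},\dots,\xi_{N+m}).
\]
If $[\psi']\neq\emptyset$, we \emph{accept} $\varphi$ and replace $\psi$ by $\psi'$. Otherwise we keep $\psi$. This procedure is effective.

The successive formulas $\psi$ define a descending chain of nonempty closed subsets of the compact space $\Zh^{\mathbb N}$. Let $(\lambda_i)$ be a point of their intersection. If $(\lambda_1,\dots,\lambda_n,\mu)\in[\varphi]$, then $(\lambda_1,\dots,\lambda_N,\mu)\in[\psi']$, so $\varphi$ was accepted. If $\varphi$ was accepted, then we may take $\mu=(\lambda_{N+1},\dots,\lambda_{N+m})$. This proves (2), and the case $m=0$ proves (1).
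\end{proof}

Let $\sigma$ consist of multiplication and the operations $x\mapsto x^{\lambda_i}$. By (1), the residue of $\lambda_i$ modulo any positive integer is computable, so $\sigma$ is highly computable. By (2), the number $-1$ occurs among the $\lambda_i$.

A \emph{power term} $t(\xi_1,\dots,\xi_n)$ over $A$ is an expression built from the letters by multiplying and by raising to the exponents $-1,\xi_1,\dots,\xi_n$. It has a value $t(\mu)\in\Om{A}{S}$ for each $\mu\in\Zh^n$. The $\sigma$-terms are precisely the pseudowords $t(\lambda_1,\dots,\lambda_n)$.

\subsection{The word problem is decidable in \texorpdfstring{$\Omega^\sigma_A\pv{H}$}{the free sigma-algebra}}

In the rest of this section, $\pv{H}$ is as in Theorem \ref{pos} and $\Sigma$ is a finite set of laws defining it. The product of these laws, written in disjoint variables, is a single law equivalent to $\Sigma$. It fails in every $C_p\wr\Z$, since $W_{p,n}$ is a quotient of that group. By the theorem of Burns and Medvedev, we may fix $c$ and $e$ such that $G^e$ has class at most $c$ for every $G\in\pv{H}$.

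Let $F$ be the free group on $A$. For a prime $p$, let $M_p$ be the intersection of the kernels of all homomorphisms from $F$ to finite $p$-groups of exponent dividing $e$. Then $M_p=F$ if $p\nmid e$, and $F/M_p$ is a finite $p$-group by Zelmanov's theorem. We can compute $M_p$. To do so, factor out the $e$-th powers in the successive quotients of $F$ by its lower exponent-$p$ central series, and stop when two consecutive results have the same order.

Every homomorphism from $F$ onto a group $G\in\pv{H}_p$ maps $M_p$ into $G^e$, and so it kills $\gamma_{c+1}(M_p)$. This has two consequences. First, $\Om{A}{H}_p$ is the quotient of the pro-$p$ completion $\Delta_p$ of $F/\gamma_{c+1}(M_p)$ by its closed $\Sigma$-verbal subgroup. Second, the groups $F/\gamma_{c+1}(M_p)$ are polycyclic and only finitely many of them are distinct, so
\begin{equation}\label{poly}
\text{the image of $F$ in $\Om{A}{H}$ is polycyclic.}
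\end{equation}

\begin{proposition}\label{formula}
Given a power term $t(\xi_1,\dots,\xi_n)$, one can compute a closed formula $\varphi_t$ such that
\[
[\varphi_t]=\{\mu\in\Zh^n : t(\mu)=1\text{ in }\Om{A}{H}\}.
\]
\end{proposition}

\begin{proof}
The $p$-component of $t(\mu)$ depends only on the $p$-component of $\mu$, and it does so continuously. Thus it suffices to find one formula which says in each $\Z_p$ that $t(\xi)=1$ in $\Om{A}{H}_p$.

Divide the primes into finitely many classes: one for each prime divisor of $e$, and one for all other primes. Each class is singled out by a sentence saying that a certain integer is, or is not, a unit. So we may treat one class $\pi$ at a time. For $p\in\pi$, the group $M=M_p$ and its index $f$ in $F$ do not depend on $p$.

Choose a basis $y_1,\dots,y_k$ of $M$. Let $y_i$ act by multiplication by $1+Y_i$ on the free ring $\Z\langle Y_1,\dots,Y_k\rangle$ modulo terms of degree greater than $c$. Inducing this Magnus representation to $F$, we obtain a computable representation $\rho\colon F\to GL_s(\Z)$.

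For $p\in\pi$, the Magnus representation over $\Z_p$ is faithful on the free pro-$p$ nilpotent group of class $c$. Hence $\rho$ extends to a faithful representation of $\Delta_p$ over $\Z_p$. For every $g\in\Delta_p$ we have $(\rho(g)^f-1)^{c+1}=0$. Since $f$ is a power of $p$, each $\xi\in\Z_p$ can be written uniquely as $r+f\eta$, with $0\le r<f$ and $\eta\in\Z_p$. Then
\[
\rho(g^\xi)=\rho(g)^r\sum_{j=0}^{c}\binom{\eta}{j}\bigl(\rho(g)^f-1\bigr)^j .
\]
It follows that, for every power term $u$, the matrix $\rho(u(\xi))$ is defined by a computable formula that does not depend on $p\in\pi$.

It remains to define the verbal subgroup. Enumerate all pairs of finite sequences $h_1,\dots,h_l\in F$ and $g_1,\dots,g_m\in\Sigma(F)$, where $\Sigma(F)$ is the verbal subgroup of $F$. Put
\[
T=\rho(h_1)^{\Z_p}\cdots\rho(h_l)^{\Z_p},\qquad
N=\rho(g_1)^{\Z_p}\cdots\rho(g_m)^{\Z_p}.
\]
Using Ax's theorem, test whether the following hold for all $p\in\pi$:
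\begin{itemize}
\item $T$ and $N$ are closed under multiplication, and $\rho(A)\subseteq T$;
\item all values on $T$ of the words in $\Sigma$ belong to $N$.
\end{itemize}
A closed subsemigroup of a profinite group is a subgroup. So, if the test succeeds, then $T=\rho(\Delta_p)$ and $N$ is its closed verbal subgroup.

The test does succeed for some pair. Indeed, the group $F/\gamma_{c+1}(M)$ and its verbal subgroup are polycyclic, so each is a finite product of cyclic subgroups. By compactness, their closures are the products of the closures of those cyclic subgroups. For such a pair, the required formula is $\rho(t(\xi))\in N$.
\end{proof}

\begin{corollary}\label{word}
The word problem is decidable in $\Omega^\sigma_A\pv{H}$.
\end{corollary}

\begin{proof}
Given $\sigma$-terms $u$ and $v$, write $uv^{-1}=t(\lambda_1,\dots,\lambda_n)$ and apply Proposition \ref{henkin}(1) to $\varphi_t$.
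\end{proof}

\subsection{The pseudovariety \texorpdfstring{$\pv{H}$}{H} is completely \texorpdfstring{$\sigma$}{sigma}-reducible}

\begin{lemma}\label{param}
For every rational language $L\subseteq A^+$, there is a finite set of power terms such that all their values lie in $Cl(L)$, and every element of $Cl(L)$ is equal in $\Om{A}{H}$ to one of these values.
\end{lemma}

\begin{proof}
We use induction on a rational expression. Finite languages and unions are immediate. For a product, use $Cl(L_1L_2)=Cl(L_1)Cl(L_2)$ and multiply terms written in disjoint exponent variables.

Consider $L^+$, with $L$ nonempty. The image of $Cl(L^+)$ in $\Om{A}{H}$ is a closed subsemigroup, so it is the closure of the subgroup generated by the image of $L$. By \eqref{poly}, that subgroup is a product $\langle g_1\rangle\cdots\langle g_k\rangle$. Write each $g_i$ as a nonempty product of pseudowords $w$ and $w^{-1}$ with $w\in L$. All values of $g_1^{\xi_1}\cdots g_k^{\xi_k}$ lie in the closed semigroup $Cl(L^+)$, and by compactness they cover its image.
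\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Membership in $\pv{H}$ is decidable, so $\pv{H}$ is recursively enumerable. By Corollary \ref{word}, only reducibility remains to be proved.

Suppose that a $\sigma$-system has a solution $\delta$ modulo $\pv{H}$. For each variable $x$, Lemma \ref{param} gives a power term $t_x$ whose values lie in $Cl(L_x)$ and one of whose values equals $\delta(x)$ in $\Om{A}{H}$. Write the terms $t_x$ in disjoint exponent variables, and let $\eta$ be the tuple of all these variables.

Substitute $t_x$ for $x$ in the equations. They take the form
\[
t_j(\lambda_1,\dots,\lambda_n,\eta)=1,
\]
where the $t_j$ are power terms over $A$ and $\lambda_1,\dots,\lambda_n$ include the exponents occurring in the system. These equations hold in $\Om{A}{H}$ for some value of $\eta$. Apply Proposition \ref{henkin}(2) to the conjunction of the formulas $\varphi_{t_j}$. It gives such a value $\mu$ whose coordinates are among the $\lambda_i$. Then $x\mapsto t_x(\mu)$ is a solution consisting of $\sigma$-terms.
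\end{proof}

\section{Solvable pseudovarieties that contain wreath products are not completely tame}

Let $\pv{H}$, $p$, $d$ and $e$ be as in Theorem \ref{neg}. Put $\pv{K}=\pv{H}_p$, $A=\{a,b,c,h\}$ and $P=\Om{A}{K}$.

\subsection{A test group}

Let $R=\Fp[[s,t,z]]$. Let $B=R\rtimes\Z_p^3$, where the three generators of $\Z_p^3$ act by multiplication by $1+s$, $1+t$ and $1+z$.

\begin{lemma}\label{test}
The homomorphisms from $B$ to the groups $W_{p,n}$ separate points.
\end{lemma}

\begin{proof}
The inverse limit of the $W_{p,n}$ is $\Fp[[u]]\rtimes\Z_p$, with the generator acting as $1+u$. Let $k$ and $l$ be powers of $p$. Since $(1+u)^k=1+u^k$ and $(1+u)^l=1+u^l$, the rules
\[
f(s,t,z)\mapsto f(u,u^k,u^l),\qquad(\alpha,\beta,\gamma)\mapsto\alpha+k\beta+l\gamma
\]
define a homomorphism from $B$ to this limit. A nonzero series or a nonzero triple has nonzero image if we first choose $k$ large enough and then choose $l$ large enough.
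\end{proof}

Thus $B$ is a pro-$\pv{K}$ group. Define $\theta\colon P\to B$ by sending $a,b,c$ to the three generators of $\Z_p^3$ and $h$ to $1\in R$. We call an element $y\in P$ \emph{live} if $\theta(y)$ is nontrivial. The same word is used for elements of the free pro-$\pv{K}$ group on any copy of $A$.

\begin{lemma}\label{rank}
Let $y$ be live, and let $Y$ be the closed subgroup of $P$ generated by the images of $y$ under all endomorphisms of $P$. Then $Y$ is normal and $P/Y$ has finite rank.
\end{lemma}

\begin{proof}
The generating set is closed under conjugation, so $Y$ is normal. The pseudoidentity $y=1$ holds in $P/Y$, and hence in all its sections. It fails in $B$, so it fails in some $W_{p,n}$ by Lemma \ref{test}. Now apply Shalev's theorem.
\end{proof}

\subsection{Equations give access to the quotient \texorpdfstring{$P/\Phi(P')$}{by the Frattini subgroup of the derived group}}

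The subgroup $\Phi(P')=P''(P')^p$ is killed by $\theta$. We would like to compute modulo this subgroup, but its elements need not be products of boundedly many commutators and $p$-th powers of elements of $P'$. The following proposition circumvents this difficulty.

\begin{proposition}\label{key}
There is a word system $\mathcal D(w)$, with a distinguished variable $w$ ranging over $\Om{A}{H}$, such that:
\begin{enumerate}
\item if $w\in(\Om{A}{H})'$ and $w_p\in\Phi(P')$, then $w$ extends to a solution modulo $\pv{H}$;
\item if $w$ extends to a solution modulo $\pv{H}$, then $\theta(w_p)$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that an \emph{outer commutator word} is either a variable or the commutator of two outer commutator words in disjoint sets of variables. Let $A_1,A_2,\dots$ be disjoint copies of $A$, all disjoint from $A$. Call an outer commutator word $\omega(x_1,\dots,x_k)$ \emph{vanishing} if there are live elements $y_i\in\Om{A_i}{K}$ with $\omega(y_1,\dots,y_k)=1$ in the free pro-$\pv{K}$ group on $A_1\cup\dots\cup A_k$.

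The word defining derived length at most $d$ is vanishing, as we may take for each $y_i$ a copy of $a^e$. A single variable is not vanishing. Choose a vanishing word $\omega$ with the least number $k\ge2$ of variables, together with elements $y_i$ as above. After renumbering the variables, we may write
\[
\omega(x_1,\dots,x_k)=\omega_0([x_1,x_2],x_3,\dots,x_k).
\]
The outer commutator word $\omega_0$ has $k-1$ variables, so it is not vanishing. From now on we work over the alphabet $D=A\cup A_3\cup\dots\cup A_k$.

Let $Y_1,Y_2\le P$ be the subgroups associated with $y_1,y_2$ by Lemma \ref{rank}. Put $Y=Y_1\cap Y_2\cap P'$. We claim that
\begin{equation}\label{pass}
\omega_0(\tau,y_3,\dots,y_k)=1\quad\text{in $\Om{D}{K}$, for every $\tau\in Y'$.}
\end{equation}
To see this, let $Z_i$ be the closed subgroup of $\Om{D}{K}$ generated by the set $S_i$ of all images of $y_i$ under homomorphisms $\Om{A_i}{K}\to\Om{D}{K}$. Since the alphabets $A_i$ are disjoint, $\omega$ is trivial on $S_1\times\dots\times S_k$. The sets $S_i$ are closed under conjugation. By induction on the structure of $\omega$, the iterated commutator subgroup $\omega(Z_1,\dots,Z_k)$ is topologically generated by the values of $\omega$ on $S_1\times\dots\times S_k$. So this subgroup is trivial. As $Y'\le[Z_1,Z_2]$ and $y_i\in Z_i$ for $i\ge3$, the claim follows.

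Next we show that $\Phi(P')$ has bounded width modulo $Y'$. The group $P'/Y$ is a closed subgroup of $P/Y_1\times P/Y_2$, so it is finitely generated by Lemma \ref{rank}. Hence $P'=YQ$, where $Q\le P'$ is topologically generated by finitely many elements $q_1,\dots,q_m$.

Modulo $Y'$, the normal subgroup $Y$ is abelian, and $P''=[Y,Q]Q'$. In that quotient, every element of $[Y,Q]$ has the form $\prod_j[u_j,q_j]$ with $u_j\in Y$. By \eqref{width}, every element of $Q'$ has the same form with $u_j\in Q$. Finally, the $p$-th powers form a closed subgroup of $P'/P''$. Therefore every element of $\Phi(P')$ can be written as
\begin{equation}\label{shape}
\tau\,[u_1,v_1]\cdots[u_{2m},v_{2m}]\,u^p,\qquad\tau\in Y',\quad u,u_j,v_j\in P'.
\end{equation}

For $i\ge3$, choose a finite quotient of $B$ in which the image of $y_i$ is nontrivial. Let $L_i\subseteq A_i^+$ be the rational language of words that have the same image as $y_i$ in this quotient. The constraint $L_i$ forces the $p$-component of a variable to be live, and it is satisfied by every element of $\Om{A_i}{H}$ whose $p$-component is $y_i$.

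The system $\mathcal D(w)$ consists of the equations
\[
w=\tau\,[u_1,v_1]\cdots[u_{2m},v_{2m}]\,u^p,\qquad\omega_0(\tau,\eta_3,\dots,\eta_k)=1.
\]
Here $\tau$ has constraint $A^+$ and $\eta_i$ has constraint $L_i$. The variables $u,u_j,v_j$ are required to lie in $(\Om{A}{H})'$, by means of \eqref{width}.

To prove (1), we choose the components of a solution one prime at a time. At $p$, take $\eta_i=y_i$ and use \eqref{shape} and \eqref{pass}. At a prime $\ell\ne p$, let $u$ be the $p$-th root of $w_\ell$, which lies in the commutator subgroup, and let $\tau$, $u_j$, $v_j$ and $\eta_i$ be trivial.

To prove (2), consider the $p$-components of a solution. The $\eta_i$ are live and $\omega_0$ is not vanishing, so $\tau$ is not live. Moreover, $\theta(P')$ lies in $R$, which is abelian of exponent $p$. So $\theta$ kills all the other factors of $w_p$ as well.
\end{proof}

\subsection{Word systems simulate counter machines}

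Consider a two-counter machine with states $1,\dots,n$, where $1$ is the initial state and $n$ is the halting state. Each state $q<n$ carries one instruction, which concerns a counter $i\in\{1,2\}$ and is of one of two kinds:
\begin{itemize}
\item \emph{increment}: add one to counter $i$ and go to $q'$;
\item \emph{test}: if counter $i$ is zero, go to $q'$; otherwise subtract one from it and go to $q''$.
\end{itemize}
Put $s_1=s$, $s_2=t$, $R_1=\Fp[[t,z]]$ and $R_2=\Fp[[s,z]]$. Thus $R=R_i\oplus s_iR$.

We attach to the machine a linear system over $R$, which depends on an element $\gamma\in\{1,z\}$. It has an unknown $f_q\in R$ for each state $q$. If $q$ tests counter $i$, it has two more unknowns $g_q\in R_i$ and $k_q\in R$, and the equation
\begin{equation}\label{lin1}
f_q=g_q+s_ik_q .
\end{equation}
We say that an increment \emph{sends} $s_if_q$ to $q'$, and that a test sends $g_q$ to $q'$ and $k_q$ to $q''$. Put $\varepsilon_1=1$ and $\varepsilon_q=0$ for $q\neq1$. The remaining equations are
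\begin{gather}
f_q=\varepsilon_q\gamma+z\cdot(\text{sum of the series sent to $q$})\qquad(1\le q\le n),\label{lin2}\\
f_n=0.\label{lin3}
\end{gather}

\begin{lemma}\label{machine}
For each $\gamma\in\{1,z\}$, the system \eqref{lin1}--\eqref{lin3} has a solution if and only if the machine never halts.
\end{lemma}

\begin{proof}
By \eqref{lin1}, the coefficients of $z^r$ in the series $f_q$ determine those in $g_q$ and $k_q$. By \eqref{lin2}, these determine the coefficients of $z^{r+1}$ in the $f_q$. So \eqref{lin1} and \eqref{lin2} have a unique solution. By induction on $r$, it is given by
\[
f_q=\gamma\sum s^{i_r}t^{j_r}z^r,
\]
where the sum is over the times $r$ at which the machine is in state $q$, and $i_r,j_r$ are the values of the counters at time $r$. Hence $f_n=0$ exactly when state $n$ is never reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
We translate the linear system into a word system. Each unknown in $R$ becomes a variable required to lie in $(\Om{A}{H})'$. An unknown in $R_1$ becomes a variable in $(\Om{\{b,c,h\}}{H})'$, and an unknown in $R_2$ becomes a variable in $(\Om{\{a,c,h\}}{H})'$.

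Move all the terms of each equation to one side. Replace sums by products, negatives by inverses, and $\gamma$ by $[h,c]$. Replace multiplication by $s$, $t$ and $z$ by the operations $y\mapsto[y,a]$, $y\mapsto[y,b]$ and $y\mapsto[y,c]$. This yields a group word $w$ for each equation, and we impose a copy of $\mathcal D(w)$ on it. The system $\mathcal D$ is fixed, so the resulting word system is computable from the machine.

Suppose that the word system has a solution modulo $\pv{H}$, and apply $\theta$ to its $p$-components. The three kinds of variables are mapped into $R$, $R_1$ and $R_2$, respectively. The three commutator operations become multiplication by $s$, $t$ and $z$, and $\theta([h,c])=z$. By Proposition \ref{key}(2), we obtain a solution of the linear system with $\gamma=z$. So the machine never halts.

Conversely, suppose that the machine never halts, and take the solution of the linear system with $\gamma=1$. The group $V=P'/\Phi(P')$ is elementary abelian, and conjugation by $a$, $b$ and $c$ induces commuting automorphisms of it. So $V$ is a topological $R$-module, on which $s$, $t$ and $z$ act by the three commutator operations.

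Let $v\in V$ be the class of $[h,c]$, and replace each series $f$ of the solution by $vf\in V$. The submodule $vR_1$ lies in the image of $(\Om{\{b,c,h\}}{K})'$, since that group is closed, contains $[h,c]$, and is normalized by $b$ and $c$. The corresponding statement holds for $vR_2$. Hence the elements $vf$ lift to admissible values of the variables, which we take to be trivial at the primes other than $p$. Each word $w$ then has its $p$-component in $\Phi(P')$. By Proposition \ref{key}(1), the word system has a solution.

The first assertion now follows from Minsky's theorem, and the second from Lemma \ref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ follow from Lemma \ref{dec}, Theorem \ref{neg} and Theorem \ref{pos}, respectively.

Assume (3). As in Section 3.2, the subgroups $G^e$ with $G\in\pv{H}$ have bounded class for a suitable $e$. Nilpotent groups of bounded class satisfy a nontrivial semigroup identity \cite{Mal}. Substituting $e$-th powers for its variables gives (4).

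If (3) fails at $p$, then every identity of $\pv{H}$ holds in $C_p\wr\Z$, which is residually in the family of groups $W_{p,n}$. This group contains a free subsemigroup of rank two, so (4) fails.
\end{proof}

\begin{corollary}
For all $c,n\ge1$, the pseudovariety of finite nilpotent groups of class at most $c$ and the pseudovariety of finite $n$-Engel groups are completely tame.
\end{corollary}

\begin{proof}
Finite Engel groups are nilpotent, and no Engel law holds in $W_{p,m}$ for all $m$. Apply Theorem \ref{pos}.
\end{proof}

\begin{corollary}
For $d\ge2$, the pseudovariety of finite nilpotent groups of derived length at most $d$ is not completely tame. Neither is the pseudovariety of finite $p$-groups of derived length at most $d$.
\end{corollary}

\begin{proof}
The groups $W_{p,n}$ are metabelian $p$-groups. Apply Theorem \ref{neg}.
\end{proof}

\section{Equations modulo \texorpdfstring{$\Gnil$}{Gnil} express \texorpdfstring{$p$}{p}-adic exponentiation}

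The proof of Proposition \ref{key} needs a vanishing outer commutator word, and $\pv{G}_p$ has none. However, equations modulo $\pv{G}_p$ do give access to a smaller metabelian quotient.

In this section, $P$ is the free pro-$p$ group on $\{a,b\}$. Put
\[
f(y)=(y^a)^{-1}y^{1+p},\qquad g(y)=[y,b],
\]
and let $N$ be the closed normal subgroup of $P$ generated by $r=f(b)$. Note that $N\le\Phi(P)$ and $N\le b^{\Z_p}P'$.

\begin{lemma}\label{kernel}
Every element of $N$ has the form $f(b^\nu)f(x)g(y)$, with $\nu\in\Z_p$ and $x,y\in N$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z_p[[P]]$, with maximal ideal $\mathfrak m$. Let $\mathfrak a$ be the kernel of the homomorphism $\Lambda\to\Z_p$ given by $a\mapsto1+p$ and $b\mapsto1$. The ring $\Lambda$ is the noncommutative power series ring in $S=1+p-a$ and $T=b-1$. Hence $\mathfrak a=\Lambda S+\Lambda T$, and $S,T$ are linearly independent in $\mathfrak m/\mathfrak m^2$. By Nakayama's lemma, any two elements of $\mathfrak a$ that are congruent to $S$ and $T$ modulo $\mathfrak m^2$ generate $\mathfrak a$ as a left ideal. Note also that $n-1\in\mathfrak a\cap\mathfrak m^2$ for all $n\in N$.

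By compactness, it suffices to prove the statement in each finite quotient $G$ of $P$. We use induction on $|G|$. Let $\bar N$ be the image of $N$. Each abelian normal subgroup $C$ of $G$ is a right $\Lambda$-module, and $C\mathfrak a$ is a normal subgroup of $G$.

Suppose first that $C\mathfrak a\ne1$ for some such $C\le\bar N$. By induction, a given element of $\bar N$ has the form $f(b^\nu)f(x)g(y)\zeta$, with $x,y\in N$ and $\zeta\in C\mathfrak a$. For $u,v\in C$, a direct computation in $G$ gives
\[
f(xu)\,g(yv)=f(x)\,g(y)\,u^\alpha v^\beta,
\]
where
\[
\alpha=\bigl(1+x+\dots+x^p-af(x)\bigr)g(y),\qquad\beta=b-g(y).
\]
The elements $\alpha$ and $\beta$ lie in $\mathfrak a$ and are congruent to $S$ and $T$ modulo $\mathfrak m^2$. So $\Lambda\alpha+\Lambda\beta=\mathfrak a$, and we can choose $u$ and $v$ with $u^\alpha v^\beta=\zeta$.

Suppose now that $C\mathfrak a=1$ for every such $C\le\bar N$, and choose $C$ maximal. Since $G$ is a $p$-group, $C$ is its own centralizer in $\bar N$. But $\bar N$ centralizes $C$, because $N-1\subseteq\mathfrak a$. Hence $\bar N=C$. It follows that, in $G$, the letter $b$ commutes with $r$ and $r^a=r^{1+p}$. So $\bar N$ is generated by $r$. Since $b^a=b^{1+p}r^{-1}$, we have $f(b^\nu)=r^\nu$, and we may take $x=y=1$.
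\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
By Lemma \ref{dec}, it suffices to construct from the given exponential system a word system with two properties. If the exponential system is solvable, then the word system is solvable modulo $\Gnil$. If the word system is solvable modulo $\pv{G}_p$, then the exponential system is solvable.

We represent $\lambda\in\Zh$ by the value $a^\lambda$ of a variable with constraint $a^+$, and we use Mal'cev's interpretation of ring operations by commutators. Addition is given by $a^\lambda a^\mu=a^{\lambda+\mu}$. Modulo the third term of the lower central series, we have $[a^\lambda,b^\mu]\equiv[a,b]^{\lambda\mu}$, and such congruences are expressible by \eqref{width}. Thus $[a^\mu,b]\equiv[a,b^{\mu'}]$ says that $\mu'=\mu$, and $[a^\lambda,b^\mu]\equiv[a^\nu,b]$ says that $\nu=\lambda\mu$. So a word system can impose any polynomial equations on the exponents. These are read in $\Zh$ modulo $\Gnil$, and in $\Z_p$ modulo $\pv{G}_p$.

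Take exponents $\lambda_i$, $\mu_i$ and $\eta$, and impose the equations
\begin{gather}
(1+p\eta)\,f_j(\lambda_1,\dots,\lambda_n,\mu_1,\dots,\mu_n)=0,\label{ring}\\
\bigl(b^{a^{\lambda_i}}\bigr)^{-1}b^{\mu_i}=f(x_i)\,f(y_i)\,g(z_i).\label{power}
\end{gather}
Each of $x_i,y_i,z_i$ is required to be a power of $b$ times an element of the commutator subgroup.

Suppose that this system has a solution modulo $\pv{G}_p$. Map $P$ onto $\Z_p\rtimes\Z_p$, where $b$ generates the normal factor and $a$ acts on it as multiplication by $1+p$. The elements $x_i,y_i,z_i$ are mapped into the normal factor, on which $f$ and $g$ are trivial. So \eqref{power} gives $\mu_i=(1+p)^{\lambda_i}$. Since $1+p\eta$ is a unit of $\Z_p$, the equations \eqref{ring} show that the $\lambda_i$ solve the exponential system.

Conversely, let $\lambda_1,\dots,\lambda_n$ solve the exponential system. At the prime $p$, put $\mu_i=(1+p)^{\lambda_i}$ and $\eta=0$. The left side of \eqref{power} then lies in $N$, and Lemma \ref{kernel} provides $x_i,y_i,z_i$. At every other prime, put $\lambda_i=0$, $\mu_i=1$, $\eta=-1/p$ and $x_i=y_i=z_i=1$. Together these components form a solution modulo $\Gnil$.
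\end{proof}

\end{document}
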